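\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ct}{\mathcal T}
\newcommand{\cq}{\mathcal Q}
\newcommand{\ci}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\av}{av}

\title{Flows with Ratner's property have almost polynomial\\ orbit growth, and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for a flow with Ratner's property, the number of Hamming balls needed to cover most orbit segments of length $R$ is at most $R^{C\log\log R}$. If the property holds without exceptional times, the growth is polynomial. Conversely, every ergodic flow with polynomial divergence and polynomial non-recurrence on a space of finite dimension has a H\"older time change with Ratner's property. This applies to all ergodic unipotent flows on quotients of semisimple groups, so Ratner's property does not imply loose Bernoullicity. For suspensions of subshifts we obtain a necessary and sufficient condition.
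\end{abstract}

\section{Introduction}

Ratner \cite{Ra83} derived the rigidity of joinings of horocycle flows from one geometric feature. The orbits of two close points become shifted by a definite amount along the flow, and they keep this relative position for a time comparable to the time already elapsed. This is \emph{Ratner's property}. It has since been verified, sometimes in a modified form, for smooth time changes of horocycle flows \cite{Ra87}, for special flows over rotations \cite{FL}, for area-preserving flows on surfaces \cite{FaK,KKU} and for time changes of Heisenberg nilflows of bounded type \cite{FoK}. Kanigowski and Lema\'nczyk \cite{KL} proved that it makes the essential centralizer countable and the flow mildly mixing.

Ratner's property is commonly regarded as a distinguishing mark of \emph{parabolic} dynamics, that is, of polynomial divergence of orbits \cite{KL,KLU}. To our knowledge, neither direction of this principle has been proved in any generality, and neither is evident. The definition contains no rate: the moment at which the shift appears need not be related to the initial distance, and nothing is required of the orbits before that moment. Polynomial orbit growth has been established class by class, for instance in \cite{Ka,KVW}. In the other direction, the theorem of \cite{KL} shows that many parabolic flows, such as the Cartesian square of a horocycle flow, do not have the property. All the examples in the literature known to us are loosely Bernoulli.

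In this paper we prove both directions, the second one up to a time change. Let $S(\cq,R,\eta)$ be the Hamming covering number from the definition of slow entropy \cite{KT}. We call Ratner's property \emph{uniform} if it holds with no exceptional times, as it does for horocycle flows. Precise definitions are given in Section~\ref{defs}.

\begin{theorem}\label{growth}
Let $\ct=(T_t)$ be a free ergodic flow.
\begin{enumerate}
\item[(a)] If $\ct$ has Ratner's property, then for every finite partition $\cq$ and every $\eta>0$ there is $C$ such that
\[
S(\cq,R,\eta)\le R^{C\log\log R}\quad\text{for all large }R.
\]
\item[(b)] If $\ct$ has the uniform Ratner property, then for every $\eps>0$ there is $C$ such that for a.e.\ $x$ and all large $R$,
\[
\mu\{y:\ d(T_tx,T_ty)\le\eps\text{ for all }t\in[0,R]\}\ge R^{-C}.
\]
\end{enumerate}
Both statements also hold for the switchable versions of these properties.
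\end{theorem}

\begin{theorem}\label{converse}
Let $\ct=(T_t)$ be an ergodic flow on $(X,d,\mu)$. Assume that there are an integer $A\ge1$ and a measurable, a.e.\ positive function $c$ such that for all $x,y\in X$, $t\ne0$ and $0<r\le1$,
\begin{enumerate}
\item[$(P1)$] $d(T_tx,T_ty)\le A(1+|t|)^A\,d(x,y)$ and $d(T_tx,x)\le A|t|$;
\item[$(P2)$] $\mu(B(x,r))\ge c(x)\,r^A$;
\item[$(P3)$] $d(T_tx,x)\ge c(x)\min(|t|,|t|^{-1})^A$.
\end{enumerate}
Put $\beta=1/(2000A)$. Then there are $\beta$-H\"older functions $\tau$, arbitrarily close to $1$ in the H\"older norm, such that the time change $\ct^\tau$ has the uniform Ratner property with the set $\{-p,p\}$ for every $p>0$.
\end{theorem}

For symbolic systems the two theorems meet, and no assumption on recurrence is needed.

\begin{theorem}\label{symbolic}
Let $\nu$ be a non-atomic ergodic measure for a subshift $(Y,\sigma)$ over a finite alphabet. The suspension flow of $(Y,\sigma,\nu)$ has a time change with the uniform Ratner property if and only if
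\begin{equation}\label{cyl}
\limsup_{n\to\infty}\frac{-\log\nu[y_0\dots y_n]}{\log n}<\infty\quad\text{for }\nu\text{-a.e. }y.
\end{equation}
\end{theorem}

Theorem~\ref{converse} has the following consequence.

\begin{corollary}\label{unip}
Every ergodic unipotent flow on the quotient of a connected semisimple Lie group by a lattice has a H\"older time change with Ratner's property. In particular, there are flows with Ratner's property which are not loosely Bernoulli.
\end{corollary}

\section{Basic definitions}\label{defs}

Throughout, $(X,d)$ is a separable metric space whose Borel structure is standard, $\mu$ is a Borel probability measure, and $B(x,r)$ is the open ball. Flows are measurable and preserve $\mu$. A flow is \emph{free} if almost no point is periodic. Each orbit then has measure zero.

For a finite measurable partition $\cq$, let $h_R(x,y)$ be the proportion of $t\in[0,R]$ for which $T_tx$ and $T_ty$ lie in different atoms of $\cq$. Then $S(\cq,R,\eta)$ is the least number of $h_R$-balls of radius $\eta$ covering a set of measure greater than $1-\eta$.

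Let $\tau$ be a measurable function with $0<\inf\tau\le\sup\tau<\infty$. The \emph{time change} $\ct^\tau$ is defined by
\[
T^\tau_{\alpha(x,t)}x=T_tx,\qquad\text{where}\quad\alpha(x,t)=\int_0^t\tau(T_sx)\,ds.
\]
It preserves the normalization of the measure $\tau\mu$, and it is ergodic if $\ct$ is.

\subsection{Ratner's property}

We use the version of the property considered in \cite{FL,KL}.

\begin{definition}\label{ratner}
Let $P\subset\R\setminus\{0\}$ be finite and let $t_0\ne0$. A flow has the \emph{$R(t_0,P)$-property} if for each $\eps>0$ there is $\kappa=\kappa(\eps)>0$, and for each $N$ there are $\delta>0$ and a set $Z$ with $\mu(Z)>1-\eps$, such that the following holds. If $x,y\in Z$ lie on different orbits and $d(x,y)<\delta$, then there are $p\in P$ and $M,L\ge N$ with $L\ge\kappa M$ and
\begin{equation}\label{loose}
\#\{n\in[M,M+L]\cap\Z:\ d(T_{nt_0}x,T_{nt_0+p}y)<\eps\}>(1-\eps)L.
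\end{equation}
The flow has \emph{Ratner's property} if, for some $P$, this is true for uncountably many $t_0$.

A flow with continuous orbits has the \emph{uniform Ratner property} with the set $P$ if the above holds with \eqref{loose} replaced by
\begin{equation}\label{uniform}
d(T_tx,T_{t+p}y)<\eps\quad\text{for all }t\in[M,M+L].
\end{equation}
In the \emph{switchable} versions (cf.\ \cite{FaK}) one may replace $[M,M+L]$ by $-[M,M+L]$, depending on the pair $x,y$.
\end{definition}

\begin{remark}\label{times}
The uniform property implies $R(t_0,P)$ for every $t_0>0$. An ergodic flow has only countably many non-ergodic time automorphisms, so under Ratner's property we can always choose $t_0$ with $T_{t_0}$ ergodic.
\end{remark}

\subsection{Proof of Theorem \ref{growth}}

The idea is to colour each pair of close points by the time scale at which its shift appears. There are $O(\log R)$ scales below $R$, and three points cannot be pairwise shifted by the same amount. By Ramsey's theorem, a definite proportion of pairs must therefore use a scale above $R$. The maximal inequality bounds the measure of such pairs by the measure of dynamical balls of length $R$.

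We treat cases (a) and (b) together, in the switchable form, and we may assume that $P=-P$. By freeness, there are $\gamma>0$ and a compact set $K$ with $\mu(K)>3/4$ such that
\begin{equation}\label{sep}
d(u,T_pu)>2\gamma\quad\text{for }u\in K,\ p\in P.
\end{equation}
Split $K$ into Borel sets $K_1,\dots,K_b$ of diameter less than $\gamma$. We fix the following notation.
\begin{itemize}
\item In case (a), refine $\cq$ so that each $K_i$ is a union of atoms. Fix $\eta\in(0,1/2)$ and put $\eps=\eta^2/100$. Write $u\approx v$ if $u,v$ lie in the same atom, and let $B_R(x)=\{y:h_R(x,y)<\eta\}$.
\item In case (b), fix $0<\eps<\min(\gamma,1/4)$ and let $\eta\in(0,1/2)$ be arbitrary. Write $u\approx v$ if $d(u,v)\le\eps$, and let $B_R(x)=\{y:T_tx\approx T_ty\text{ for all }t\in[0,R]\}$.
\end{itemize}
Constants denoted by $C$ may change from line to line. They never depend on $R$, and in case (b) they do not depend on $\eta$.

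\begin{lemma}\label{key}
There are a set $Z$ with $\mu(Z)>1-2\eps$ and a constant $C$ with the following property. Let $R\ge3$ and $\ell=\log R+\eta^{-2}$. Put $\lambda=\ell^{-C\ell}$ in case (a) and $\lambda=e^{-C\ell}$ in case (b). Then
\[
\mu\{x\in Z:\ \mu(B_R(x))\le\lambda\}<\eta.
\]
\end{lemma}

Let us first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{growth}]
(a) The set $\{x:\mu(B_R(x))>\lambda\}$ has measure greater than $1-2\eta$. Take in it a maximal family of points with mutual $h_R$-distances at least $2\eta$. Their balls $B_R(x)$ are disjoint, so the family has at most $1/\lambda$ elements. Hence $S(\cq,R,2\eta)\le1/\lambda\le R^{C\log\log R}$ for large $R$.

(b) Apply Lemma~\ref{key} with $R_k=2^{2^k}$ and $\eta=k^{-2}$, so that $\ell\le C\log R_k$. By the Borel--Cantelli lemma, a.e.\ $x\in Z$ satisfies $\mu(B_{R_k}(x))\ge R_k^{-C}$ for large $k$. Since $R_{k+1}=R_k^2$, it satisfies $\mu(B_R(x))\ge R^{-2C}$ for large $R$. For a.e.\ $x\in X$, some $T_{-t}x$ with $t\ge0$ is such a point. It remains to note that $B_R(x)\supset T_tB_{R+t}(T_{-t}x)$.
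\end{proof}

The proof of Lemma~\ref{key} needs three preparatory lemmas. For an interval $I$ and $p\in P$, write
\[
x\xrightarrow{I,p}y
\]
if $T_tx\approx T_{t+p}y$ for all $t\in I$, with the exception in case (a) of a set of measure at most $\eps|I|$. Put $\av_If(x)=|I|^{-1}\int_If(T_tx)\,dt$.

\begin{lemma}\label{windows}
There are $q>1$, $j_0\ge0$, a set $Z$ with $\mu(Z)>1-2\eps$ and a finite partition of $Z$ such that the family $\ci=\{\pm[q^j,q^{j+1}]:j\ge j_0\}$ has the following properties.
\begin{enumerate}
\item[(i)] $\av_I\one_K(x)\ge1/2$ for all $x\in Z$ and $I\in\ci$.
\item[(ii)] If $x,y$ lie in the same piece of $Z$ and on different orbits, then $x\xrightarrow{I,p}y$ and $y\xrightarrow{I,-p}x$ for some $I\in\ci$ and $p\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $q>1$, the theorems of Birkhoff and Egorov give $j_0$ such that (i) holds outside a set of measure less than $\eps/2$. It is therefore enough to find $q$ such that, for any given $j_0$, the conclusion of (ii) holds for all sufficiently close pairs in some set of measure greater than $1-\eps$. We then take a large compact subset of the intersection of the two sets and split it into finitely many small pieces.

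In case (b), put $\kappa=\min(1,\kappa(\eps))$ and $q=1+\kappa/10$. If $N$ is large, each interval $\pm[M,M+L]$ with $M\ge N$ and $L\ge\kappa M$ contains the $(\max P)$-neighbourhood of some $I\in\ci$. So \eqref{uniform} gives both arrows.

In case (a), take $t_0$ as in Remark~\ref{times}. By the symmetry of the switchable property we may assume that $t_0>0$. Let $\eps_1=\eps/100$. By Lusin's theorem, there are a compact set $K'$ with $\mu(K')>1-\eps_1$ and $\eps_2\in(0,\eps_1)$ such that $h_{t_0}(u,v)<\eps_1$ whenever $u,v\in K'$ and $d(u,v)<\eps_2$. Put $\kappa=\min(1,\kappa(\eps_2))$ and $q=1+\kappa/10$.

Let $N$ be large. By the ergodic theorem for $T_{t_0}$, every $x$ outside a set of measure $\eps_1$ has the following property: for all $M\ge N$, $L\ge\kappa M$ and $p\in P\cup\{0\}$, we have $T_{nt_0+p}x\in K'$ for all but $2\eps_1L$ integers $n$ in each of the intervals $\pm[M,M+L]$. Let $x,y$ be two such points to which Definition~\ref{ratner} applies with the parameters $\eps_2,N$, and let $J=\pm[Mt_0,(M+L)t_0]$ be the resulting time interval. The proportion of $t\in J$ with $T_tx\not\approx T_{t+p}y$ is at most
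\[
\eps_2+4\eps_1+\eps_1+O(1/N)\le7\eps_1.
\]
The members of $\ci$ contained in $J$ cover at least half of $J$. On one of them, say $I$, this proportion is at most $14\eps_1$. Since $|I|\ge(q-1)Nt_0$, a translation of $I$ by $p$ changes the proportion by less than $\eps_1$. This gives both arrows.
\end{proof}

The next lemma says that many points of a set return to it frequently at all but a few scales. It uses a standard square function estimate (cf.\ \cite{JKRW}).

\begin{lemma}\label{lists}
Every set $F$ with $\mu(F)\ge\eta$ contains a set $E$ with $\mu(E)\ge\eta/4$ such that
\[
\#\{I\in\ci:\ \av_I\one_F(x)<\eta/8\}\le C\eta^{-2}\quad\text{for all }x\in E.
\]
\end{lemma}

\begin{proof}
We may assume that $\mu(F)=\eta$. By the maximal ergodic theorem for the function $\eta/4-\one_F$, the set of $x\in F$ with $\av_{[0,s]}\one_F(x)<\eta/4$ for some $s>0$ has measure at most $\eta/4$. The same holds for the intervals $[-s,0]$. Remove these two sets from $F$.

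For $I=\pm[q^j,q^{j+1}]$, let $I^*=\pm[0,q^j]$, and put
\[
G=\sum_{I\in\ci}|\av_I\one_F-\av_{I^*}\one_F|^2.
\]
The operator $\av_I-\av_{I^*}$ has the spectral multiplier $\varphi(\pm q^j\xi)$, where $\varphi$ depends only on $q$ and $|\varphi(\xi)|\le C\min(|\xi|,|\xi|^{-1})$. The sum of the squares of these multipliers is bounded, so $\int G\,d\mu\le C_1\eta$ with $C_1=C_1(q)$. Remove also the set $\{G>4C_1\}$, which has measure at most $\eta/4$. At each remaining point of $F$, every $I$ with $\av_I\one_F<\eta/8$ contributes at least $\eta^2/64$ to $G$.
\end{proof}

The third lemma adapts two classical arguments: the bound of Greenwood and Gleason for Ramsey numbers of triangles \cite{GG}, and Hansel's lemma on coverings by bipartite graphs \cite{Ha}.

\begin{lemma}\label{ramsey}
Let $E\subset Z$ and $m\ge2$. Suppose that each $x\in E$ is given, in a measurable way, a list $\Lambda(x)\subset\ci$ of at most $m$ intervals. Call a pair $(x,y)\in E\times E$ \emph{linked} if $x\xrightarrow{I,p}y$ for some $I\in\Lambda(x)\cap\Lambda(y)$ and $p\in P$. Then the set of unlinked pairs has $\mu\otimes\mu$-measure at least $m^{-Cm}\mu(E)^2$ in case (a), and at least $e^{-Cm}\mu(E)^2$ in case (b).
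\end{lemma}

\begin{proof}
(a) Call $(I,p)$ a colour. No three points of $Z$, distinct or not, satisfy $x\to y$, $x\to z$ and $y\to z$ in the same colour. Indeed, on a subset of $I$ of proportion at least $1-3\eps>1/2$ we would have
\[
T_ty\approx T_{t+p}z\approx T_tx\approx T_{t+p}y.
\]
By Lemma~\ref{windows}(i), $T_ty\in K$ for one of these $t$. Then $T_ty$ and $T_{t+p}y$ lie in the same $K_i$, contrary to \eqref{sep}.

Now suppose that each of $x_1,\dots,x_r\in Z$ carries a list of at most $s$ colours, and that $x_i\to x_j$ for all $i<j$ in a colour belonging to both lists. We claim that $r\le(s+1)^s$. This is clear for $s=0$. For $s\ge1$, sort $x_2,\dots,x_r$ into at most $s$ classes according to the colour of an arrow from $x_1$. This colour does not occur inside its class, so it can be deleted from the lists of all members of the class. By induction, $r\le1+s\cdot s^{s-1}\le(s+1)^s$.

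Take $s=\lfloor m\rfloor|P|$ and choose $r=(s+1)^s+1$ points of $E$ independently at random. Some pair $(x_i,x_j)$ with $i<j$ is always unlinked. Hence a random pair is unlinked with probability at least $r^{-2}$.

(b) For each $I\in\ci$, choose $t_I\in I$ and $i_I\in\{1,\dots,b\}$ uniformly and independently. Let
\[
E'=\{x\in E:\ T_{t_I}x\in K_{i_I}\text{ for all }I\in\Lambda(x)\}.
\]
By Lemma~\ref{windows}(i), each $x\in E$ belongs to $E'$ with probability at least $(2b)^{-m}$. Thus $\mu(E')\ge(2b)^{-m}\mu(E)$ for some choice. If a pair $(x,y)\in E'\times E'$ were linked through $(I,p)$, the point $v=T_{t_I}y\in K$ would satisfy $d(v,T_pv)\le\gamma+\eps$, contrary to \eqref{sep}. So all pairs in $E'\times E'$ are unlinked.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Take $Z$ from Lemma~\ref{windows}. Suppose that $F=\{x\in Z:\mu(B_R(x))\le\lambda\}$ has measure at least $\eta$. We shall bound $\lambda$ from below. Intersecting the set given by Lemma~\ref{lists} with a suitable piece of $Z$, we get $E\subset F$ with $\mu(E)\ge\eta/C$. For $x\in E$, put
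\[
\Lambda(x)=\{I\in\ci:\ |I|<32R/\eta\ \text{ or }\ \av_I\one_F(x)<\eta/8\}.
\]
These lists have at most $m=C\ell$ elements. Let
\[
\Omega=\{(x,y)\in E\times E:\ x\xrightarrow{I,p}y\text{ for some }I\in\ci\setminus\Lambda(x),\ p\in P\}.
\]
If $(x,y)$ is unlinked and $x,y$ lie on different orbits, the interval in Lemma~\ref{windows}(ii) is missing from one of the two lists. So $(x,y)\in\Omega$ or $(y,x)\in\Omega$. The unlinked pairs therefore have measure at most $2(\mu\otimes\mu)(\Omega)$.

For $p\in P$, let $D_p=\{(u,v):u\in F,\ T_pv\in B_R(u)\}$. Then $(\mu\otimes\mu)(D_p)\le\lambda$. Take $(x,y)\in\Omega$ with its $I$ and $p$. We have $T_tx\in F$ for a proportion at least $\eta/8$ of $t\in I$. Discard the $t$ with $[t,t+R]\not\subset I$, a proportion at most $\eta/32$. Then discard the $t$ with $T_{t+p}y\notin B_R(T_tx)$. In case (b) there are none. In case (a), Fubini's theorem gives
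\[
\int_{\{t:\,[t,t+R]\subset I\}}h_R(T_tx,T_{t+p}y)\,dt\le\eps|I|,
\]
so their proportion is at most $\eps/\eta\le\eta/32$.

Thus $(T_tx,T_ty)\in D_p$ on a subset of $I$ of proportion at least $\eta/16$. In the smallest symmetric interval containing $I$, this subset has proportion at least $(1-q^{-1})\eta/32$. The maximal inequality for the flow $(T_t\times T_t)$ yields $(\mu\otimes\mu)(\Omega)\le C\lambda/\eta$.

Comparing this with Lemma~\ref{ramsey}, we obtain $\lambda\ge C^{-1}\eta^3m^{-Cm}$ in case (a) and $\lambda\ge C^{-1}\eta^3e^{-Cm}$ in case (b). Since $\eta^{-2}\le\ell$, this is impossible when the constant in the definition of $\lambda$ is large enough.
\end{proof}

\subsection{Proof of Theorem \ref{converse}}

The function $\tau$ will be a lacunary series. Such series were used by Kochergin \cite{Ko} to obtain mixing H\"older time changes on the torus. Here, along a typical long orbit segment, the $k$-th term is a trigonometric polynomial of fixed degree whose coefficients encode the position of the segment. As a result, the drift between two close orbits is close to a polynomial of bounded degree, and we can conclude as Ratner does for horocycle flows.

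For large $k$, put
\[
n_k=2^{2^k},\qquad m_k=n_k^4,\qquad\rho_k=m_k^{-100A},\qquad w_k=m_k^{-104A},\qquad N_k=\rho_k^{-A-1}.
\]
We omit the index $k$ when it is fixed. By $(P1)$,
\begin{equation}\label{lip}
d(T_tx,T_ty)\le m^{4A}d(x,y)\quad\text{for }|t|\le m^3.
\end{equation}
If $c(x)\ge1/m$ and $|s|,|t|\le m^3$, then
\begin{equation}\label{norec}
d(T_sx,T_tx)\le m^{-10A}\quad\Longrightarrow\quad|s-t|\le m^{-5}.
\end{equation}
Indeed, \eqref{lip} gives $d(x,T_{t-s}x)\le m^{-6A}$. By $(P3)$, one of $|t-s|$ and $|t-s|^{-1}$ is at most $m^{-5}$, and it cannot be the second.

We first attach a label and a time coordinate to most points. The method is the random partition of Calinescu, Karloff and Rabani \cite{CKR} (see also \cite{MN}), with balls replaced by tubes around orbit segments.

\begin{lemma}\label{charts}
There are measurable sets $G_k\subset\{c\ge1/m_k\}$ and partially defined functions $i_k:X\to\{1,\dots,N_k\}$, $s_k:X\to[-2m_k^2,2m_k^2]$ such that:
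\begin{enumerate}
\item[(i)] a.e.\ point belongs to $G_k$ for all large $k$;
\item[(ii)] if $x\in G_k$, $|t|\le m_k$ and $d(y,T_tx)\le w_k$, then both functions are defined at $y$, and
\[
i_k(y)=i_k(x),\qquad|s_k(y)-s_k(x)+t|\le m_k^{-5};
\]
\item[(iii)] if $i_k(x)=i_k(y)$, then $d(T_{s_k(x)}x,T_{s_k(y)}y)<4m_k\rho_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $k$ and let $U_l(x)=\bigcup_{|s|\le lm}B(T_sx,l\rho)$. If $|t|\le m$ and $d(y,T_tx)\le w$, then $d(T_sy,T_{s+t}x)\le\rho$ for $|s|\le m^3$, by \eqref{lip}. Hence
\begin{equation}\label{nest}
U_{l-1}(x)\subset U_l(y)\subset U_{l+1}(x)\quad\text{for }m<l\le2m.
\end{equation}
Choose independently points $z_1,z_2,\dots$ with law $\mu$ and an integer $l$ uniformly in $(m,2m]$. Let $i_k(y)$ be the least $i\le N_k$ with $z_i\in U_l(y)$, if there is one. Let $s_k(y)$ be any $s$ with $|s|\le lm$ and $d(T_sy,z_{i_k(y)})<l\rho$. Then (iii) holds.

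Let $G_k$ consist of the $x$ with $c(x)\ge1/m$ for which the first $z_i$ lying in $U_{l+1}(x)$ belongs to $U_{l-1}(x)$ and has index at most $N_k$. In the situation of (ii), \eqref{nest} gives $i_k(y)=i_k(x)$. Consequently
\[
d(T_{s_k(y)+t}x,T_{s_k(x)}x)\le\rho+4m\rho,
\]
and \eqref{norec} completes the proof of (ii).

Now fix $x$ with $c(x)\ge1/m$ and put $u_l=\mu(U_l(x))$. By $(P2)$, $u_l\ge c(x)\rho^A$. Using $1-a\le\log(1/a)$, we see that the probability that $x\notin G_k$ is at most
\[
\frac1m\sum_{l=m+1}^{2m}\Big(1-\frac{u_{l-1}}{u_{l+1}}\Big)+(1-c(x)\rho^A)^{N_k}
\le\frac2m\log\frac1{c(x)\rho^A}+e^{-c(x)/\rho}.
\]
This is summable in $k$. By the Borel--Cantelli lemma and Fubini's theorem, (i) holds for almost every choice.
\end{proof}

We now define $\tau$. Let $D=3200A(A+1)$, so that $N_k=(n_k^{1/8})^D$. Assign to the labels $i\le N_k$ distinct vectors $(a_1(i),\dots,a_D(i))\in\{1,\dots,n_k^{1/8}\}^D$, and put
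\[
V_{k,i}(s)=n_k^{-1/2}\sum_{h=1}^Da_h(i)\cos(hs/n_k).
\]
The derivatives of these functions satisfy
\begin{equation}\label{der}
|V_{k,i}^{(r)}|\le D^{r+1}n_k^{-3/8-r}\quad\text{for }r\ge0.
\end{equation}

Consider the function $g(y)=V_{k,i_k(y)}(s_k(y))$ on the set $H=\{T_tx:x\in G_k,\ |t|\le m\}$. For large $k$ and $y,y'\in H$,
\[
|g(y)-g(y')|\le d(y,y')/w+2m^{-5}.
\]
This follows from Lemma~\ref{charts}(ii) if $d(y,y')\le w$, and from $|g|\le1/2$ otherwise. Define on $X$
\[
f_k(y)=\min\Big(Dn^{-3/8},\ \inf_{y'\in H}\big(g(y')+d(y,y')/w\big)\Big).
\]
Then $f_k$ is $w^{-1}$-Lipschitz, $|f_k|\le Dn^{-3/8}$, and $|f_k-g|\le2m^{-5}$ on $H$. By Lemma~\ref{charts}(ii),
\begin{equation}\label{along}
|f_k(T_tx)-V_{k,i_k(x)}(s_k(x)-t)|\le3m_k^{-5}\quad\text{for }x\in G_k,\ |t|\le m_k.
\end{equation}
Since $w^{-1}=n^{416A}$, the $\beta$-H\"older norm of $f_k$ is $O(n^{-3(1-\beta)/8+416A\beta})=O(n^{-1/8})$. For large $k_0$, the function
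\[
\tau=1+\sum_{k\ge k_0}f_k
\]
is thus as close to $1$ as we wish. In particular, we may assume that $1/2\le\tau\le2$.

\begin{lemma}\label{drift}
Fix $k_1\ge k_0$ and let $Z=\bigcap_{k\ge k_1}G_k$. Let $x,y\in Z$ lie on different orbits, with $d(x,y)<\delta$. If $\delta$ is small, there are $b\in\R$, $t_*>0$ and a real polynomial $\Pi$ of degree at most $16D$ such that $\Pi(0)=0$ and, for $0\le t\le t_*$,
\[
d(T_tx,T_{t+b}y)=o(1),\qquad\alpha(y,t+b)-\alpha(x,t)=\Pi(t)+o(1),\qquad|\Pi(t)|\le o(1)(1+t).
\]
Moreover, $\max_{[0,t_*]}|\Pi|\to\infty$. All limits are taken as $\delta\to0$ and are uniform in $x,y,t$.
\end{lemma}

\begin{proof}
\emph{Step 1: the choice of a level.} Let $b\in[-1,1]$ minimize $d(x,T_by)$. Put $y'=T_by$ and $r=d(x,y')$, so that $0<r<\delta$. Since $d(y,y')<2\delta$ and $c(y)\ge1/m_{k_1}$, $(P3)$ gives $b=o(1)$. Let $e_l=m_l^{-94A}$. We claim that for $l\ge k_1$,
\begin{equation}\label{claim}
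r\le e_{l-1}\ \text{ and }\ i_l(x)=i_l(y)\quad\Longrightarrow\quad r\le e_l\ \text{ and }\ |s_l(y)-b-s_l(x)|\le m_l^{-5}.
\end{equation}
Indeed, put $b'=s_l(y)-s_l(x)$. By Lemma~\ref{charts}(iii) and \eqref{lip}, $d(x,T_{b'}y)\le e_l$. Hence $d(T_by,T_{b'}y)\le2m_l^{-47A}$, and \eqref{norec} gives $|b-b'|\le m_l^{-5}$. In particular $|b'|\le1$, so $r\le e_l$ by the choice of $b$.

Define $j$ by $e_j<r\le e_{j-1}$. Then $j\to\infty$ as $\delta\to0$, and $i_j(x)\ne i_j(y)$ by \eqref{claim}. Let $k=j-1$ if $i_{j-1}(x)\ne i_{j-1}(y)$, and let $k=j$ otherwise. Put $n=n_k$. In both cases $i_k(x)\ne i_k(y)$ and $n\le m_{j-1}^{1/2}$.

\emph{Step 2: the levels below $k$ are negligible.} Let $0\le t\le n$. By \eqref{lip},
\[
d(T_tx,T_ty')\le m_{j-1}^{-90A}=o(1).
\]
The function $\sum_{l\le j-2}f_l$ has Lipschitz constant at most $2w_{j-2}^{-1}=2m_{j-1}^{52A}$. Its values at $T_tx$ and $T_ty'$ thus differ by at most $2m_{j-1}^{-38A}$. If $k=j$, then \eqref{claim} applies with $l=j-1$, and together with \eqref{along} it gives
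\[
|f_{j-1}(T_tx)-f_{j-1}(T_ty')|\le7m_{j-1}^{-5}.
\]
These differences have integral $o(1)$ over $[0,n]$. So does the sum over $l\ge k$ of the errors in \eqref{along}. As $\alpha(y,t+b)=\alpha(y',t)+o(1)$, we obtain on $[0,n]$
\[
\alpha(y,t+b)-\alpha(x,t)=\Phi(t)+o(1),\qquad\Phi=\sum_{l\ge k}\Phi_l,
\]
where
\[
\Phi_l(t)=\int_0^t\Big(V_{l,i_l(y)}(s_l(y)-b-u)-V_{l,i_l(x)}(s_l(x)-u)\Big)\,du.
\]

\emph{Step 3: the drift becomes large.} Put $\theta=n^{-1/(16D)}$ and $t_*=\theta n$. From now on, constants depend only on $D$. We have $\Phi_k(t)=n^{1/2}W(t/n)$, where $W$ is a trigonometric polynomial of degree at most $D$. The integer vectors assigned to $i_k(x)$ and $i_k(y)$ are distinct and have positive entries. So, whatever the phases, some Fourier coefficient of $W$ has modulus at least $1/(2D)$.

The function $e^{iDv}W(v)$ is a polynomial of degree at most $2D$ in $e^{iv}$. By Lagrange interpolation at $2D+1$ equally spaced points of $[0,\theta]$, its coefficients are at most $C\theta^{-2D}\max_{[0,\theta]}|W|$ in modulus. Therefore
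\[
\max_{[0,t_*]}|\Phi_k|\ge C^{-1}n^{1/2}\theta^{2D}=C^{-1}n^{3/8}.
\]
On the other hand, \eqref{der} and $n_{k+1}=n^2$ give $\sum_{l>k}|\Phi_l|\le Cn^{1/4}$ on $[0,n]$. Hence $\max_{[0,t_*]}|\Phi|\to\infty$.

\emph{Step 4: the drift is close to a polynomial.} Let $\Pi$ be the Taylor polynomial of $\Phi$ at $0$ of degree $16D$. By \eqref{der}, on $[0,t_*]$ we have
\[
|\Phi-\Pi|\le Cn^{-3/8-16D}(\theta n)^{16D+1}\le Cn^{5/8}\theta^{16D}=Cn^{-3/8}.
\]
Also $|\Phi(t)|\le Cn^{-3/8}t$. All the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Fix $p>0$, $\eps>0$ and $N$. By Lemma~\ref{charts}(i), we can choose $k_1$ so that the set $Z$ of Lemma~\ref{drift} has measure greater than $1-\eps$ for the invariant measure of $\ct^\tau$. Let $\delta$ be small and let $x,y$ be as in that lemma.

Let $t_1\in(0,t_*]$ be the first time at which $|\Pi|=p$, and put $p'=\Pi(t_1)\in\{-p,p\}$. Since $p\le o(1)(1+t_1)$, we have $t_1\to\infty$ as $\delta\to0$. Markov's inequality for polynomials gives $|\Pi'|\le2(16D)^2p/t_1$ on $[0,t_1]$. With
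\[
\kappa'=\min\Big(\frac12,\frac{\eps}{4096AD^2p}\Big),
\]
we therefore have $|\Pi(t)-p'|\le\eps/(8A)$ for $t\in[(1-\kappa')t_1,t_1]$.

For such $t$, put $v=\alpha(x,t)$. The flow $\ct^\tau$ moves points with speed at most $2A$, so
\[
d(T^\tau_vx,T^\tau_{v+p'}y)\le d(T_tx,T_{t+b}y)+2A\,|\alpha(y,t+b)-v-p'|\le\frac\eps4+o(1)<\eps.
\]
The values $v$ fill an interval $[M,M+L]$ with $t_1/4\le M\le2t_1$ and $L\ge\kappa't_1/2$. Thus $L\ge(\kappa'/4)M$, and $M,L\ge N$ if $\delta$ is small enough. This is \eqref{uniform} with $\kappa=\kappa'/4$, which does not depend on $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unip}]
Let $X=G/\Gamma$ and $u_t=\exp(tU)$, where $U\ne0$ is $\mathrm{ad}$-nilpotent. Give $X$ the metric induced by a right-invariant Riemannian metric $d_G$. Translation by $g$ is $\|\mathrm{Ad}\,g\|$-Lipschitz, which gives $(P1)$. Condition $(P2)$ is clear.

By the Jacobson--Morozov theorem, there is a one-parameter subgroup $(a_s)$ with $a_su_ta_{-s}=u_{e^st}$. Choose $C$ with $\|\mathrm{Ad}\,a_s\|\le e^{C|s|}$, and let
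\[
\iota(x)=\min\big(1,\inf\{d_G(g,e):\ gx=x,\ g\ne e\}\big)>0.
\]
Then $|\log\iota(a_sx)-\log\iota(x)|\le C|s|$. By Birkhoff's theorem, $s^{-1}\log\iota(a_{-s}x)$ converges a.e.\ as $s\to\infty$, and the limit is $0$ by Poincar\'e recurrence.

Fix such an $x$. For large $|t|$, put $s=2\log|t|$ and $x'=a_{-s}x$. Then $\iota(x')\ge|t|^{-1/2}$ and $a_{-s}u_tx=u_{1/t}x'$. As $d_G(u_{1/t},e)<\iota(x')/2$, we get
\[
|t|^{2C}d(u_tx,x)\ge d(u_{1/t}x',x')=d_G(u_{1/t},e)\ge\frac{\|U\|}{2|t|}.
\]
This is $(P3)$ for large $|t|$, and it shows that $x$ is not periodic. For bounded $t$, $(P3)$ follows by continuity and from $d(u_tx,x)\sim|t|\,\|U\|$ as $t\to0$. So Theorem~\ref{converse} applies.

The Cartesian square of the horocycle flow of a compact hyperbolic surface is an ergodic unipotent flow which is not loosely Bernoulli \cite{Ra79}. Since loose Bernoullicity is invariant under time changes, the last assertion follows.
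\end{proof}

\subsection{Proof of Theorem \ref{symbolic}}

Let $X$ be the suspension space, with a compatible metric $d_0$. We write its points as $(y,s)$ with $y\in Y$ and height $s\in[0,1)$.

\begin{proof}[Necessity of \eqref{cyl}]
Assume that $\ct^\tau$ has the uniform Ratner property. Choose $\eps$ so small that two points at distance at most $\eps$ have heights differing by less than $1/4$ in $\R/\Z$, and have the same zeroth symbol if one of the heights is $1/2$.

Suppose that the $\ct^\tau$-orbits of $(y,s)$ and $(y',s')$ stay $\eps$-close up to the time $R=(n+2)\sup\tau$. Lift their heights continuously to $\R$. The difference of the lifts stays within $1/4$ of a fixed $e\in\{-1,0,1\}$. Looking at the moments when the first lift equals $i+1/2$, we get $y'_{i+e}=y_i$ for $1\le i\le n+1$. The set of such $(y',s')$ thus has measure at most a constant times $\nu[y_1\dots y_{n+1}]$. Theorem~\ref{growth}(b) now gives \eqref{cyl}.
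\end{proof}

\begin{proof}[Sufficiency of \eqref{cyl}]
A subshift can be almost periodic for very long times, so $(P3)$ may fail for the usual metrics. We construct a finer metric by adding counters.

Let $n_k=2^{2^k}$. By the Morse--Hedlund theorem, for every $n$ there are at least $n$ words of length $n$ and positive measure. For $k\ge1$, we can therefore choose a word $\omega_k$ of length $n_k^2$ with $0<\nu[\omega_k]\le n_k^{-2}$. On an invariant set of full measure, define
\[
\chi_0(y)=y_0,\qquad\chi_k(y)=\min\{i\ge0:\ \sigma^{-i}y\in[\omega_k]\}\bmod n_k\quad(k\ge1).
\]
Thus $\chi_k(\sigma y)=0$ if $\sigma y\in[\omega_k]$, and $\chi_k(\sigma y)=\chi_k(y)+1$ otherwise. For $x=(y,s)$, put $\Theta(x)=e^{2\pi is}$ and $\Psi_k(x)=\sin(\pi s)\,\mathbf e_{\chi_k(y)}$, where the $\mathbf e_a$ are orthonormal vectors. Let
\[
d(x,x')=|\Theta(x)-\Theta(x')|+\sup_{k\ge0}\ \sup_{t\in\R}\frac{|\Psi_k(T_tx)-\Psi_k(T_tx')|}{n_k(1+|t|)}.
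\]
This is a totally bounded Borel metric. We check the hypotheses of Theorem~\ref{converse}.

$(P1)$. We have $d(T_tx,T_tx')\le(1+|t|)d(x,x')$. Each $\Psi_k$ is $\pi$-Lipschitz along orbits, so $d(T_tx,x)\le8|t|$.

$(P2)$. By \eqref{cyl}, there are $C$ and a set $Y_0$ of positive measure on which $\nu[y_0\dots y_n]\ge n^{-C}$ for all $n\ge2$. For a.e.\ $y$ and all large $n$, the ergodic theorem gives $i\in[n,2n]$ with $\sigma^{-i}y\in Y_0$. Hence $\nu[y_{-n}\dots y_n]\ge(3n)^{-C}$.

Let $\xi_k$ be the partition of $Y$ according to the symbols $y_i$ with $|i|\le2n_k^2$ and the values of $\chi_1,\dots,\chi_k$ at $\sigma^{-n_k}y$. It divides each of the corresponding cylinders into at most $n_1\cdots n_k\le n_k^2$ atoms. The atoms of relative measure less than $n_k^{-3}$ in their cylinder have total measure at most $1/n_k$. By the Borel--Cantelli lemma, there is $C'$ such that $\nu(\xi_k(y))\ge n_k^{-C'}$ for a.e.\ $y$ and all large $k$.

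The atom $\xi_k(y)$ determines $\chi_l(\sigma^iy)$ for $l\le k$ and $|i|\le n_k$. So $d((y,s),(y',s))<2/n_k$ for $y'\in\xi_k(y)$. Moving these points along the flow for times in $[0,1/n_k]$, we obtain
\[
\mu\big(B((y,s),10/n_k)\big)\ge n_k^{-C'-1}.
\]
Since $n_{k+1}=n_k^2$, this gives $(P2)$.

$(P3)$. By the Borel--Cantelli lemma, for a.e.\ $y$ there is $k(y)\ge1$ such that $\sigma^iy\notin[\omega_k]$ whenever $k\ge k(y)$ and $|i|\le n_k$. Let $x=(y,s)$. If $|t|\le1/2$ or $\operatorname{dist}(t,\Z)\ge1/4$, the term with $\Theta$ gives the required bound. Otherwise $t=i+u$ with $i\in\Z\setminus\{0\}$ and $|u|<1/4$. Take the least $k\ge k(y)$ with $n_k>|i|$, so that $n_k\le n_{k(y)}i^2$. Then $\chi_k(\sigma^iy)=\chi_k(y)+i\ne\chi_k(y)$. The unit vector $\Psi_k(y,1/2)$ is thus orthogonal to $\Psi_k(\sigma^iy,1/2+u)$. Hence $d(T_tx,x)\ge1/(2n_k)$, which gives $(P3)$.

Theorem~\ref{converse} provides a time change with the uniform Ratner property for $d$. We put $\tau=1$ on the discarded null set, and it remains to return to $d_0$. The part of $d$ involving only $\Theta$ and $\Psi_0$ is a continuous metric on the compact space $X$. So $d$-close points are $d_0$-close, uniformly on $X$. Conversely, by Lusin's theorem we can shrink $Z$ slightly so that $d_0$-close points of $Z$ are $d$-close. Hence the property holds for $d_0$.
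\end{proof}

\subsection{Final remarks}

We do not know whether the factor $\log\log R$ in Theorem~\ref{growth}(a) can be removed. It comes only from the Ramsey bound in Lemma~\ref{ramsey}. Multicolour Ramsey numbers of triangles are now known to grow superexponentially, by a result of OpenAI which Steiner \cite{St} extended to all odd cycles. A polynomial bound would thus have to use more than the absence of short monochromatic odd cycles.

The H\"older exponent in Theorem~\ref{converse} is small, and we made no attempt to optimize it. Our method does not decide whether the Cartesian square of a horocycle flow has a smooth time change with Ratner's property.

\end{document}
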